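# A short proof that virtually geometric diskbusting words are virtually polygonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved that a diskbusting, virtually geometric word in a free group is virtually polygonal. We give a short, self-contained proof. It rests on one observation about maximal trees and one band surgery. It does not use Zieschang's theorem, the Loop Theorem or subgroup separability.

## 1. Introduction

### Definitions

Let $F$ be a free group with basis $a_1,\dots,a_n$, where $n\ge2$. The *letters* are the $a_i^{\pm1}$. Let $R$ be the rose with one petal for each generator. A graph is *labelled* if each edge is oriented and carries a generator. A labelled graph maps to $R$, and its paths spell words.

Let $U$ be a finite list of nontrivial elements of $F$, taken up to conjugacy and written as cyclically reduced words.

- $U$ is *minimal* if no change of basis decreases its total cyclically reduced length. Every list is minimal in some basis.
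- $U$ is *diskbusting* if there is no nontrivial splitting $F=G_1*G_2$ with every word of $U$ conjugate into a factor.
- $U$ is *geometric* if it is represented by disjoint simple closed curves on the boundary of an orientable handlebody $H$ with $\pi_1H=F$.
- $U$ is *polygonal* if some $m$ polygons, each reading a nontrivial power of a word of $U$, can be glued into a closed surface $S$ as follows. The sides are glued in pairs, respecting labels and orientations; the 1-skeleton of $S$ immerses in $R$; and $\chi(S)<m$.

Here *immerses* means that two edges with the same label never start at the same vertex and never end at the same vertex. Kim also declares proper powers to be polygonal, a convention we do not need.

Let $w\in F$ be nontrivial and let $F'\le F$ have finite index. For each $g\in F$, take the least positive power of $g^{-1}wg$ that lies in $F'$. Let $\hat w_{F'}$ consist of one representative of each $F'$-conjugacy class so obtained. These are the classes of the components of the preimage of a loop representing $w$, in the cover corresponding to $F'$.

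The word $w$ is *virtually geometric* if some $\hat w_{F'}$ is geometric. (Non-orientable handlebodies would give the same notion, by passing to a double cover.) It is *virtually polygonal* if some $\hat w_{F'}$ is polygonal in some basis of $F'$.

### Results

**Theorem 1** (Kim [7, Theorem 25]). *A diskbusting, virtually geometric word is virtually polygonal.*

We deduce this from the following statement, which involves no covers.

**Theorem 2.** *Let $U$ be minimal and geometric, and suppose that some word of $U$ is not a power of a generator. Then $U$ is polygonal, by a surface made of exactly two polygons reading $u$ for each $u\in U$.*

A diskbusting list always contains a word that is not a power of a generator. So Theorem 2 also contains Kim's result that an independent, diskbusting, geometric set of root-free words is polygonal in a suitable basis [7, Theorem 22].

### Previous work

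Virtual geometricity is due to Gordon and Wilton [3], and polygonality to Kim and Wilton [9]. Both notions were introduced to find surface subgroups in doubles of free groups.

The only written proof of Theorem 1 that I know is Kim's. It quotes Zieschang's theorem on minimal curve systems on handlebodies [13] and the Whitehead–Stong–Stallings cut-vertex theorem. It then studies the faces of a planar Whitehead graph, and translates between cycle decompositions, "simple surgeries" and polygonal surfaces [7, Propositions 17, 19, 21, 24 and Lemma 20].

The Tiling Conjecture asserts that every minimal diskbusting list is polygonal. Kim and Oum [8] proved it in rank two and for lists that use all generators equally often. Le and Tran [10] proved it for total length at most $2n+4$. These cases do not cover all geometric lists.

Injective surfaces are supplied by the Loop Theorem in the virtually geometric case [3], and by Wilton's much deeper theorem [12] for every diskbusting word. Together with Marshall Hall's theorem, they offer another route to Theorem 1. That route leaves the difficulty in the quoted results. It also passes to a further cover, so it does not give Theorem 2.

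### What is new

The contribution is the proof, and the weaker hypotheses of Theorem 2 are a by-product. The surface is essentially the one implicit in [7, Proposition 19], but we glue it directly and verify its properties in a different way.

We never put meridian disks in good position, which is what Zieschang's theorem does for Kim. We allow any system of curves on $\partial H$ that spells the words. Minimality then forces at most one curve of each label to meet the words, and this fact gives both the immersion and the Euler characteristic inequality.

Sections 2 and 3 replace the whole of Kim's argument, including the theorems it quotes. Section 4 proves that diskbusting passes to finite covers, a standard fact that [7] uses without proof.

Apart from basic topology, including transversality, we use three textbook facts.

1. A generating family of $F$ with at most $n$ members is a basis.
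2. In a closed orientable surface of genus $n$, a system of disjoint simple closed curves with connected complement has at most $n$ members.
3. A finite-index subgroup of $F$ has the same space of ends as $F$. This is used only in Section 4.

## 2. A lemma on maximal trees

**Lemma 3.** *Let $U$ be minimal. Let $G$ be a finite connected labelled graph of rank at most $n$ such that $\pi_1G\to F$ is onto. Suppose that each word of $U$ is spelled, letter for letter, by a closed path in $G$. Then the edges used by these paths are loops, and they have distinct labels.*

*Proof.* Choose a maximal tree. The edges outside it give at most $n$ generators of $F$, hence a basis. Up to conjugacy, the words of $U$ are written in this basis by deleting the tree edges from the paths. By minimality, the paths use no tree edge. Every edge that is not a loop lies in some maximal tree, so the paths use only loops.

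The basis element given by a loop is conjugate to its label. Distinct members of a basis are not conjugate, so the labels are distinct. ∎

## 3. Proof of Theorem 2

The surface $\Sigma=\partial H$ is closed and orientable of genus $n$, and $\pi_1\Sigma\to F$ is onto. Let $A=\bigsqcup_{u\in U}A_u\subset\Sigma$ be the oriented curves that represent $U$.

### Step 1. Diagrams

Consider a finite system $C$ of disjoint simple closed curves in $\Sigma$, transverse to $A$, each with a transverse orientation and a generator as its label. A path transverse to $C$ spells a word by its crossings. Call $C$ a *diagram* if:

- **(a)** each $A_u$ spells the cyclic word $u$, letter for letter;
- **(b)** the words spelled by the loops at some base point represent all elements of $F$.

Diagrams exist. Start with the map $f\colon\Sigma\hookrightarrow H\simeq R$. Homotope it so that, on an annulus around each $A_u$, it is the projection to $A_u$ followed by the immersed loop reading $u$. Perturb it away from $A$ to be transverse to the midpoints of the petals. The preimage of these midpoints is a diagram.

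Every diagram has the following property.

> **(∗)** At most one curve with any given label meets $A$.

To see this, let $G$ be the dual graph of $C$. It has a vertex for each component of $\Sigma\setminus C$ and a labelled edge for each curve. The curves dual to the edges outside a maximal tree have connected complement, so $G$ has rank at most $n$. By (b), $\pi_1G\to F$ is onto. By (a), the curves $A_u$ trace closed paths in $G$ that spell $U$. Now Lemma 3 gives (∗).

### Step 2. The surface

Fix a diagram $C$. The points of $A\cap C$ divide the curves that meet $A$ into *arcs*. Call the components of $\Sigma\setminus(A\cup C)$ *regions*.

Cut $\Sigma$ along $A$. Each $A_u$ becomes two boundary circles, and each of these carries one arc endpoint for every letter of $u$. Regard each circle as the boundary of a polygon reading $u$, with these endpoints as the midpoints of its sides. The sides take their labels and orientations from $C$.

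Each arc joins two sides with the same label. Glue these two sides, matching their orientations. Since the words are cyclically reduced, no two consecutive sides are folded together about a common corner. The $m=2|U|$ polygons now form a closed surface $S$. Its 1-skeleton $\Gamma$ has one edge for each arc.

Every corner of a polygon borders a region. The gluing along an arc identifies the two initial corners, both of which border the region on the arc's negative side. It also identifies the two terminal corners, both of which border the region on its positive side. Hence all the corners that make up one vertex of $\Gamma$ border the same region.

### Step 3. The graph $\Gamma$ immerses in $R$

Suppose that two edges with the same label $a$ start at the same vertex, or end at the same vertex. By (∗), they correspond to two different arcs of a single curve $c$. By Step 2, some region borders both arcs from the same side of $c$. Join the two arcs from that side by an embedded path $\beta$ through the region, avoiding the base point.

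Perform band surgery on $c$ along $\beta$: delete short intervals of $c$ around the ends of $\beta$, and insert two parallel copies of $\beta$. Since $\Sigma$ is orientable and $\beta$ meets $c$ from the same side at both ends, this splits $c$ into two curves. They inherit its label and transverse orientation. Both of them meet $A$, because the ends of $\beta$ lie in different components of $c\setminus A$.

The new system is still a diagram. Condition (a) holds because nothing has changed near $A$. Condition (b) holds because each crossing of $\beta$ by a loop only inserts $aa^{-1}$ or $a^{-1}a$ into its word. This contradicts (∗).

### Step 4. The inequality $\chi(S)<m$

We have
$$\chi(S)-m=\chi(\Gamma)=\sum_{v}\Bigl(1-\frac{\deg v}{2}\Bigr).$$
Every vertex has degree at least $2$, because the words are cyclically reduced. So it suffices to rule out that every degree equals $2$. Suppose that this happens.

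Some word of $U$ is not a power of a generator, so it has consecutive letters $xy$ with $y\ne x^{\pm1}$. Read each occurrence of $x^{\pm1}$ in $U$ in the direction in which it spells $x$, and call the next letter, cyclically, its *successor*.

By (∗), these occurrences are the points where $A$ meets a single curve $c$. Two consecutive points on $c$ give sides that are glued to the same edge of $\Gamma$. They have the same successor, since a reduced path has only one way to continue through a vertex of degree $2$. Going around $c$, we find that every successor is $y$.

Thus $x^{\pm1}$ occurs in $U$ only inside the disjoint cyclic subwords $(xy)^{\pm1}$. The automorphism that sends $x$ to $xy^{-1}$ and fixes the other generators replaces each of these by $x^{\pm1}$. This contradicts minimality. ∎

## 4. Finite covers

**Lemma 4.** *If $w$ is diskbusting in $F$ and $F'\le F$ has finite index, then $\hat w_{F'}$ is diskbusting in $F'$.*

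*Proof.* Choose a basis of $F$ in which $w$ is minimal, and let $T$ be the Cayley tree. Suppose that $F'=G_1*G_2$ nontrivially, with each element of $\hat w_{F'}$ conjugate in $F'$ into a factor.

*Colouring the ends.* The ends of $T$ are those of $F'$, so they can be written as infinite reduced words in the union of a basis of $G_1$ and a basis of $G_2$. Colour an end red or blue according as its first letter lies in $G_1$ or $G_2$. Both colour classes are open and nonempty. If a nontrivial element of $F'$ is conjugate in $F'$ into a factor, its two fixed ends have the same colour. Every conjugate of $w$ has such a power, so the two ends of its axis in $T$ have the same colour.

*Colouring the letters.* Call a vertex $g$ of $T$ *mixed* if the rays from $1$ through $g$ reach ends of both colours. The vertex $1$ is mixed, and by compactness only finitely many vertices are mixed. Choose a mixed vertex $g$ farthest from $1$.

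The directions at $g$ are indexed by the letters. In each direction $x$ leading away from $1$, all ends have a single colour $\kappa(x)$, and both colours occur among these directions. If $g\neq1$, exactly one letter $z$ is left uncoloured. If $g=1$, erase the colour of one letter $z$ so that both colours still occur, which is possible since $2n\ge4$.

For each cyclic subword $x^{-1}y$ of $w$, the axis of some conjugate of $w$ passes through $gx$, $g$ and $gy$. So $\kappa(x)=\kappa(y)$ if both are defined. At least one is defined, since $x\ne y$. Give this colour to the corner of $w$ between $x^{-1}$ and $y$.

*Applying Lemma 3.* Let $G$ have two vertices, red and blue. For each generator $a$, draw an $a$-edge from $\kappa(a)$ to $\kappa(a^{-1})$. Where this calls for the undefined value $\kappa(z)$, draw two edges, one for each colour. These two edges form a path between the vertices that spells $zz^{-1}$. Hence $G$ is connected of rank $n$, and $\pi_1G\to F$ is onto.

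The colours of the corners define a closed path in $G$ that spells $w$. By Lemma 3 this path uses only loops, so all corners have the same colour. If $x$ is a letter of the other colour, then neither $x$ nor $x^{-1}$ occurs in $w$. So $w$ lies in a proper free factor of $F$, a contradiction. ∎

**Proof of Theorem 1.** Choose $F'$ such that $\hat w_{F'}$ is geometric, and a basis of $F'$ in which this list is minimal. By Lemma 4 the list is diskbusting, so its words are not all powers of generators. By Theorem 2, applied to $F'$, it is polygonal. ∎

## Sources of the ideas

Pulling back the midpoints of a rose, and bounding the rank of the dual graph by the genus, is a classical technique; see Jaco [5, 6]. The surgery in Step 3 is the wave move of Heegaard diagram theory, which goes back to Whitehead [11] and Zieschang [13]. The side-pairing is Kim's [7].

The proof of Lemma 4 is a form of Whitehead's cut-vertex argument. It combines the use of ends as in Cashen–Macura [1], an extremal colouring argument like that of Dicks [2], and the two-vertex "almost-roses" of Heusener–Weidmann [4]. No theorem from these papers is assumed.
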